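# EFFECTIVE SURFACE IMPEDANCE OF POLYCRYSTALS UNDER CONDITIONS OF ANOMALOUS SKIN EFFECT FOR AN ARBITRARY RATIO OF MEAN FREE PATH TO GRAIN SIZE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective impedance of a strongly anisotropic polycrystal in the extremely anomalous limit has been known only for grains much larger than the electron mean free path. We derive it from Maxwell's equations and the kinetic equation for an arbitrary ratio of these lengths, including ballistic grains. The grain boundaries may scatter both diffusely and coherently. If the coherent scattering does not turn the belt of effective electrons into another belt, the effective impedance is the area average of the single crystal impedances. An exactly solvable example shows that this condition cannot be omitted. We also calculate the singularity of the impedance at the disruption of a neck of a goffered cylinder. It is proportional to $\delta\varepsilon\ln^2|\delta\varepsilon|$, and not to $|\delta\varepsilon|^{3/4}\ln|\delta\varepsilon|$ as found earlier.

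## I. INTRODUCTION

Metals are mostly used and studied as polycrystals, so one has to know how the properties of a sample follow from those of its grains. As a rule the answer depends on the shapes and the arrangement of the grains. The surface impedance is an exception. Dykhne and Kaganova [1] showed that if a flat surface has a local impedance, varying over a distance $a$ much larger than the penetration depth, the effective impedance is its average.

When the mean free path $l$ greatly exceeds the penetration depth, the current is carried by the electrons of "the belt", which move along the surface [2,3]. Let $S_F$ be the area of the Fermi surface, $\boldsymbol\nu$ its unit normal, and $z$ the coordinate normal to the sample surface. A single crystal is then described by a length and a two-dimensional tensor,

$$
\delta=\left(\frac{4\pi c^2\hbar^3}{\omega e^2S_F}\right)^{1/3},\qquad
S_{\alpha\beta}=\frac4{S_F}\int\nu_\alpha\nu_\beta\,\delta(\nu_z)\,dS .\tag{1}
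$$

Kaganova and Kaganov [4] combined these results. For an untextured polycrystal they obtained

$$
\zeta_{ef}=\tfrac12\,\zeta_a\left\langle S_1^{-1/3}+S_2^{-1/3}\right\rangle .\tag{2}
$$

Here $S_{1,2}$ are the principal values of $\hat S$, the brackets denote the average over orientations, and $\zeta_a$ is the impedance for a spherical Fermi surface of the same area.

Equation (2) rests on the assumption $\delta\ll l\ll a$, which allows each grain to be treated as a separate single crystal. For a small-grained sample this interval is narrow, and a pure metal leaves it on cooling. The perturbation theory of ref. [5] requires $l<a$ as well. In ref. [6] the boundaries enter an averaged kinetic equation for the bulk conductivity, and the recent theory of anisotropic skin effect [7] concerns single crystals. We know of no derivation of the impedance of a strongly anisotropic polycrystal with $l\gtrsim a$.

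The difficulty is that the effective electrons stay in the skin layer over their whole free path. When $l\gtrsim a$, a finite fraction of them strikes a grain boundary and carries what it has gained from the field into other grains. This effect has no small parameter, and the existence of a local impedance cannot be assumed.

In the present paper we solve the three-dimensional kinetic problem in the limit $\delta\ll\min(a,l)$. Under explicit conditions on the boundary scattering we prove that Eq. (2) holds for every $l/a$, for any bounded $\omega\tau$, and for any specularity of the surface. We also show that some boundaries change Eq. (2) by a finite factor. The tools are integration along trajectories, due to Chambers [8], and the passage to a weak limit with special test fields, familiar from homogenization theory.

The paper is arranged as follows. In Section II we formulate the problem and the result. In Section III we estimate the conductivity of the polycrystal, and in Section IV we calculate the impedance. In Section V we use Eq. (2) near the electronic topological transition [9] and correct the singularity given in ref. [4]. Auxiliary calculations are placed in the Appendices.

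## II. THE KINETIC PROBLEM FOR A POLYCRYSTAL

Let the metal occupy the region $z>0$. We write $\mathbf r=(\mathbf x,z)$ and take the grain size $a$ as the unit of length. The grains $G$ are bounded convex polyhedra forming a locally finite partition. Each grain either has a face $G_0$ on the surface or does not touch the surface. The structure is periodic in $\mathbf x$. The period is small compared with the vacuum wavelength and may contain any number of grains. Integrals and sums refer to one period.

The Fermi surface is smooth and symmetric under $\mathbf p\to-\mathbf p$, and the speed $v(\mathbf p)$ does not vanish on it. The free path is $l(\mathbf p)=\tau v(\mathbf p)$, and $l$ is its typical value. Neglecting the displacement current, we have in each grain

$$
\left(\frac q{l(\mathbf p)}+\boldsymbol\nu\cdot\nabla\right)\psi=\boldsymbol\nu\cdot\mathbf E,\qquad
\mathbf j=\int\boldsymbol\nu\psi\,d\mu,\qquad
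\operatorname{rot}\operatorname{rot}\mathbf E=i\delta^{-3}\mathbf j .\tag{3}
$$

Here $\psi$ is the normalized deviation from equilibrium, $q=1-i\omega\tau$ and $d\mu=4\,dS/\pi S_F$. The static kinetic equation without bulk collisions, $l=\infty$ and $q=1$, is also allowed.

At the surface a fraction $\rho$ of the electrons is reflected specularly and the rest diffusely. Let $M$ be the reflection $z\to-z$. For $\rho>0$ we use the image rule implicit in the Fourier method of ref. [4]: in a surface grain, $d\mu$ is replaced by the half-sum of itself and its mirror image. This does not change $\hat S$. For $\rho=0$ no replacement is made. For $\rho=1$ we also assume that the grain boundaries meet the surface at right angles, so that $G\cup MG$ is convex.

At each point of a grain boundary, an operator $K$ transforms the distribution arriving from the two sides into the departing one. It conserves the flux and the equilibrium distribution, and it satisfies the reciprocity relation. We write $K=K_c+K_d$, with both parts positive.

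1. The coherent part $K_c$ connects only pairs of states from a closed set. An example is refraction and reflection with conservation of the tangential quasi-momentum.
2. The diffuse part $K_d$ has a kernel lying between two positive constants, the same for all boundaries.

Kernels and norms on the boundaries refer to the flux measure. Let $P$ replace a distribution by its flux-weighted mean. For some $1-\vartheta>0$ the operator $K-(1-\vartheta)P$ is positive, and its row and column sums equal $\vartheta$. Therefore

$$
K'=K-P=[K-(1-\vartheta)P](1-P),\qquad\|K'\|\le\vartheta<1 .\tag{4}
$$

In Eq. (3) we omitted the isotropic term of the collision integral. We likewise use $K'$ in place of $K$ and omit the diffuse return from the surface. This is not an approximation. With these terms omitted, the equation $\operatorname{div}\mathbf j=0$ states that the isotropic part of $\psi$ vanishes in the bulk and that the arriving flux vanishes on the interfaces. The solution therefore also satisfies the complete particle-conserving equations, $\mathbf E$ being the electrochemical field.

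We represent the incident wave by a uniform current sheet at $z=-0$, directed along a unit tangential vector $\mathbf e$. Put $\sigma(\mathbf E,\mathbf V)=\int\mathbf V\cdot\mathbf j\,d^3r$. Maxwell's equations in the metal and in the vacuum are equivalent to

$$
\delta\int\operatorname{rot}\mathbf E\cdot\operatorname{rot}\mathbf V\,d^3r-i\delta^{-2}\sigma(\mathbf E,\mathbf V)=\int_{z=0}\mathbf e\cdot\mathbf V\,d^2x\tag{5}
$$

for all periodic $\mathbf V$. The usual relation between the averaged tangential fields at the surface gives

$$
\hat\zeta_{ef}\,\mathbf e=-i\frac{\omega\delta}c\,\langle\mathbf E_t\rangle_{z=0}.\tag{6}
$$

We need three conditions.

**(A)** Every great circle meets the interior of the set of normals $\boldsymbol\nu(\mathbf p)$. This holds whenever the Fermi surface has a closed sheet, and also for a goffered cylinder.

**(B)** In each surface grain the belt is a regular curve: the gradient of $\nu_z$ is nonzero where $\nu_z=0$. By Sard's theorem this holds for almost every orientation.

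**(C)** For every $m$ and $\epsilon>0$, open arcs of total length less than $\epsilon$ can be removed from the belts so that the following is true. Consider the states reached from the rest of the belts by at least one and at most $m$ coherent transitions, with any mirror reflections at the surface. These states lie in a compact set $\Sigma$ on which the Gaussian curvature is nonzero, and whose normals meet every great circle in a set of zero length.

Coherent transitions carry a belt into other curves. Condition (C) essentially forbids these curves to contain arcs with coplanar velocities, that is, to be belts for some other plane. It is satisfied trivially for diffuse boundaries, whatever the ratio of reflection to transmission.

Our main result is the following. *Fix the grains, their orientations, $K$ and $\rho$, and let (A)–(C) hold. Let $\delta/a\to0$ and $\delta/l\to0$, with $\omega\tau$ bounded and with no restriction on $l/a$. Then*

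$$
\frac{\hat\zeta_{ef}}{\zeta_a^{(\rho)}}\longrightarrow\sum_Gf_G\,\hat S_G^{-1/3}.\tag{7}
$$

*Here $f_G$ is the fraction of the surface occupied by $G$, and $\zeta_a^{(\rho)}$ is the limiting impedance of an isotropic metal with the same $S_F$ and $\rho$. If $l/a\to0$, condition (C) is unnecessary.*

Below, the constants implied by $\lesssim$ and $\asymp$ do not depend on $\delta$, $l$ or the fields.

## III. CONDUCTIVITY OF A POLYCRYSTAL UNDER CONDITIONS OF ANOMALOUS SKIN EFFECT

### A. An unbounded crystal

The conductivity of an unbounded crystal is

$$
\hat\sigma(\mathbf k)=\int\boldsymbol\nu\otimes\boldsymbol\nu\,W\,d\mu,\qquad
W=\frac{q\,l(\mathbf p)}{q^2+l^2(\mathbf p)(\mathbf k\cdot\boldsymbol\nu)^2}.\tag{8}
$$

Along a straight trajectory, $W$ is the Fourier transform of $\frac12\exp[-q|t-t'|/l(\mathbf p)]$. For $l=\infty$ it equals $\pi\delta(\mathbf k\cdot\boldsymbol\nu)$, and the terms with $1/l$ below are absent. The subscript 1 will denote values at $q=1$. Since $\omega\tau$ is bounded, $\operatorname{Re}W\asymp|W|\asymp W_1$.

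We introduce the form

$$
Q(\mathbf U,\mathbf V)=(2\pi)^{-3}\int\hat{\mathbf V}(-\mathbf k)\cdot\hat\sigma(\mathbf k)\hat{\mathbf U}(\mathbf k)\,d^3k\tag{9}
$$

and put $Q[\mathbf U]=Q_1(\mathbf U,\bar{\mathbf U})$. We write $Q_N[\mathbf U]$ when only the states of a set $N$ are retained in Eq. (8). Three properties are proved in Appendix 1.

First, let the subscripts $T$ and $L$ denote the parts transverse and parallel to $\mathbf k$. Condition (A) gives

$$
Q[\mathbf U]\gtrsim\int\left(\frac{|\hat{\mathbf U}_T|^2}{k+1/l}+\frac{l\,|\hat U_L|^2}{1+k^2l^2}\right)d^3k .\tag{10}
$$

Second, a set $\Sigma$ of the kind described in (C) has, for every $\epsilon>0$, a neighborhood $N$ such that

$$
\mu(N)\le\epsilon,\qquad Q_N[\mathbf U]\le\epsilon\,Q[\mathbf U]\quad\text{for all }\mathbf U\text{ and }l.\tag{11}
$$

Thus no field can concentrate its absorption on a curve of states that is not a belt.

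Third, let condition (B) hold. When $\mathbf k/k\to\pm\mathbf e_z$ and $kl\to\infty$, we have

$$
kW\,d\mu\rightharpoonup\pi\delta(\nu_z)\,d\mu,\qquad k\hat\sigma(\mathbf k)\to\hat S,\qquad|\hat\sigma(\mathbf k)\mathbf k/k|\lesssim\frac1{k^2l}.\tag{12}
$$

By Eq. (10), $\hat S$ is positive definite. Moreover,

$$
\operatorname{tr}\hat\sigma_1(\mathbf k)\lesssim1/k\tag{13}
$$

in a fixed cone about the $z$ axis, and also after averaging over all directions of $\mathbf k$.

### B. Grains with absorbing boundaries

Let $\sigma^0$ be the form $\sigma$ for $K'=0$. A flight begins and ends on a grain boundary and includes at most one reflection from the surface. Adding each flight to the reversed one, we obtain the kernel $\frac12\exp[-q|t-t'|/l(\mathbf p)]$. It has an extra factor $\rho$ if the reflection lies between $t$ and $t'$.

For a given grain let $\mathbf E_0$ equal $\mathbf E$ inside the grain and zero outside. Let $\mathbf E_e=\mathbf E_0+M\mathbf E_0$ be its mirror-even continuation. Since the grains are convex, an inner grain contributes $Q(\mathbf E_0,\mathbf V_0)$ to $\sigma^0$. A surface grain contributes $(1-\rho)Q(\mathbf E_0,\mathbf V_0)$, plus $\rho$ times its contribution for a mirror surface.

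For $\mathbf V=\bar{\mathbf E}$ and $q=1$ the mirror contribution lies between $0$ and $2Q[\mathbf E_0]$. If $G\cup MG$ is convex, it equals $\frac12Q(\mathbf E_e,\mathbf V_e)$. We therefore put $\tilde{\mathbf E}=\mathbf E_e$ for a surface grain with $\rho=1$, and $\tilde{\mathbf E}=\mathbf E_0$ otherwise. With $\|\mathbf E\|^2=\sum_GQ[\tilde{\mathbf E}]$ we have

$$
\operatorname{Re}\sigma^0(\mathbf E,\bar{\mathbf E})\asymp\|\mathbf E\|^2,\qquad|\sigma^0(\mathbf E,\mathbf V)|\lesssim\|\mathbf E\|\,\|\mathbf V\|.\tag{14}
$$

Let $b_E$ be the distribution arriving at the grain boundaries in this problem. On a straight line where the source vanishes beyond $t_0$, the solution decays freely after $t_0$. Hence

$$
\tfrac12|\psi(t_0)|^2\le\int\frac{|\psi|^2}{l(\mathbf p)}dt=\operatorname{Re}\int\bar\psi\,\boldsymbol\nu\cdot\mathbf E\,dt .
$$

We apply this to the straight parts of a flight if $\rho<1$, and to the unfolded flight if $\rho=1$. Integration over the lines gives, for any set of states $N$,

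$$
\|b_E1_N\|^2\lesssim\sum_GQ_{N^s}[\tilde{\mathbf E}].\tag{15}
$$

The set $N^s$ is $N$ together with its images under inversion and, in mirror-symmetrized grains, under $M$.

### C. The scattering at the boundaries

Let $T$ transport a distribution from the beginning of a flight to its end, so that $\|T\|\le1$. The true arriving distribution satisfies $\psi_a=b_E+TK'\psi_a$. By Eq. (4) this equation is solved by iteration. The form $\sigma$ is symmetric by reciprocity, and we may write

$$
\sigma(\mathbf E,\mathbf V)=\sigma^0(\mathbf E,\mathbf V)+\sum_{m\ge1}\left(b_E^\dagger,\;K'(TK')^{m-1}b_V\right),\tag{16}
$$

where $b_E^\dagger(\mathbf p)=-b_E(-\mathbf p)$ and the parentheses denote the flux integral over the boundaries. By Eq. (15) the $m$th term is $\lesssim\vartheta^m\|\mathbf E\|\|\mathbf V\|$.

Let $D(\psi)$ be the nonnegative quadratic form describing the losses in the bulk and at the sample surface. The energy balance for Eq. (3) reads

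$$
\operatorname{Re}\sigma(\mathbf E,\bar{\mathbf E})=D(\psi)+\tfrac12\left(\|\psi_a\|^2-\|K'\psi_a\|^2\right).
$$

The solution for absorbing boundaries is $\psi-\psi'$, where $\psi'$ has no source and has the departing values $K'\psi_a$. The balance for $\psi'$ is $D(\psi')+\frac12\|\psi'_a\|^2=\frac12\|K'\psi_a\|^2$. The triangle inequality then gives $\operatorname{Re}\sigma^0(\mathbf E,\bar{\mathbf E})\le2D(\psi)+2\|\psi_a\|^2$. Together with Eqs. (4) and (14), this yields

$$
\operatorname{Re}\sigma(\mathbf E,\bar{\mathbf E})\gtrsim\|\mathbf E\|^2,\qquad|\sigma(\mathbf E,\mathbf V)|\lesssim\|\mathbf E\|\,\|\mathbf V\|.\tag{17}
$$

## IV. THE EFFECTIVE IMPEDANCE CALCULATION

### A. The averaged field

We seek the solution of Eq. (5) in the completion of the periodic $H^1$ fields of bounded support in $z$, with respect to

$$
\|\mathbf E\|_*^2=\delta\int|\operatorname{rot}\mathbf E|^2d^3r+\delta^{-2}\|\mathbf E\|^2 .
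$$

Fields of zero norm are identified with zero. By Eq. (17), the left-hand side of Eq. (5) is bounded in this norm, and its modulus at $\mathbf V=\bar{\mathbf E}$ is $\gtrsim\|\mathbf E\|_*^2$. Let us show that the right-hand side is bounded too.

For a surface grain we put $Z=z/\delta$ and $\boldsymbol\alpha_\delta(\mathbf x,Z)=\tilde{\mathbf E}_T(\mathbf x,\delta Z)$. With $\kappa=\delta k_z$, Eq. (10) gives

$$
\int\frac{|\hat{\boldsymbol\alpha}_\delta|^2}{\delta k+\delta/l}\,d^2k_\parallel\,d\kappa\lesssim\|\mathbf E\|_*^2 .\tag{18}
$$

In particular, the norm of $\boldsymbol\alpha_\delta$ in $H^{-1/2}(\mathbb R^3)$ is $\lesssim\|\mathbf E\|_*$.

Choose a smooth even function $h(Z)$ of compact support with $\int_0^\infty h\,dZ=1$. Let $h_1(Z)=\int_0^Zh$. Integration by parts and periodicity give

$$
\int_{z=0}\mathbf E_t\,d^2x=\frac1\delta\int_{z>0}h\,\mathbf E_t\,d^3r-\int_{z>0}(1-h_1)\,[\operatorname{rot}\mathbf E,\mathbf e_z]\,d^3r .\tag{19}
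$$

The last term is $\lesssim\|\mathbf E\|_*$. For small $\delta$ only the surface grains contribute to the first term.

Consider its $x$ component in one grain. Take a smooth function $\varphi$ of compact support, equal to unity near $G\cup MG$. The field $\mathbf J=(\partial_z(\varphi h_1),0,-\partial_x(\varphi h_1))$ is solenoidal and equals $h\mathbf e_x/\delta$ on the support of $\tilde{\mathbf E}$. Hence the integral in question is $\int\tilde{\mathbf E}_T\cdot\mathbf J\,d^3r$, divided by two if $\rho=1$.

The difference $\mathbf J'=\mathbf J-\varphi h\mathbf e_x/\delta$ satisfies $\int|\mathbf J'|^2\lesssim1$ and $\int|\nabla\mathbf J'|^2\lesssim1/\delta$. Therefore $\int(k+1/l)|\hat{\mathbf J}'|^2d^3k\lesssim1/\delta$, and Eq. (10) gives

$$
\frac1\delta\int h\tilde E_x\,d^3r=\int\alpha_{\delta x}\,h(Z)\,\varphi(\mathbf x,\delta Z)\,d^2x\,dZ+O\!\left(\delta^{1/2}\|\mathbf E\|_*\right).\tag{20}
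$$

Thus the expression (19) is $\lesssim\|\mathbf E\|_*$. By the Lax–Milgram theorem Eq. (5) has a unique solution, and $\|\mathbf E\|_*\lesssim1$. These bounds use neither (B) nor (C), and they are uniform in the orientations of the grains. From now on we replace the solution by an $H^1$ field differing from it by $o(1)$ in this norm.

### B. The field in the skin layer of a grain

Along a subsequence, $\boldsymbol\alpha_\delta$ converges weakly to some $\boldsymbol\alpha$ in every surface grain. By Eq. (18),

$$
\int|\hat{\boldsymbol\alpha}|^2\,d^2k_\parallel\,d\kappa/|\kappa|<\infty .
$$

For almost every $\mathbf x$, therefore, $\boldsymbol\alpha(\mathbf x,\cdot)$ belongs to $H^{-1/2}(\mathbb R)$. Such a distribution cannot be a nonzero constant on a half-line, nor can it be concentrated at a point.

The equation $\operatorname{div}\tilde{\mathbf E}_T=0$ gives $\partial_Z\alpha_z=0$, so $\alpha_z=0$. Next, $\delta\operatorname{rot}\tilde{\mathbf E}(\mathbf x,\delta Z)$ converges in the sense of distributions to $[\mathbf e_z,\partial_Z\boldsymbol\alpha]$. This has three consequences.

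1. The field $\boldsymbol\alpha$ vanishes for $\mathbf x$ outside $G_0$.
2. It vanishes for $Z<0$ if $\rho<1$, and it is even in $Z$ if $\rho=1$.
3. Its derivative $\partial_Z\boldsymbol\alpha$ is square integrable over $G_0\times(0,\infty)$.

Hence $\boldsymbol\alpha(\mathbf x,\cdot)$ belongs to the following space $\mathcal H$. It consists of the functions $\mathbf f\in H^1(0,\infty)$ for which $\Lambda_\rho(\mathbf f,\bar{\mathbf f})$ is finite, where

$$
\Lambda_\rho(\mathbf f,\mathbf g)=(1-\rho)\Lambda(\mathbf f_0,\mathbf g_0)+\frac\rho2\Lambda(\mathbf f_e,\mathbf g_e),\qquad
\Lambda(\mathbf f,\mathbf g)=\int\frac{\hat{\mathbf f}(\kappa)\cdot\hat{\mathbf g}(-\kappa)}{2\pi|\kappa|}\,d\kappa .
$$

The subscripts $0$ and $e$ again denote the zero and the even continuation.

To find $\boldsymbol\alpha$, we substitute in Eq. (5) the test field

$$
\mathbf V=\chi(\mathbf x)\,\mathbf f(z/\delta),\qquad z>0.\tag{21}
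$$

Here $\chi$ is smooth with compact support inside $G_0$. The function $\mathbf f\in\mathcal H$ is tangential and of bounded support, so that $\int_0^\infty\mathbf f\,dZ=0$. In the vacuum we continue $\mathbf V$ by $\chi\mathbf f(0)$ times a fixed cutoff in $z$. The vacuum contributes $O(\delta^{1/2})$, and the first term of Eq. (5) tends to $\int\chi\,\partial_Z\boldsymbol\alpha\cdot\mathbf f'\,d^2x\,dZ$.

For small $\delta$ the support of $\mathbf V$ lies inside the half-spaces bounded by all the other faces of $G$, and inside their mirror images. So every line through it meets $G\cup MG$ in a single segment. Consequently $\sigma^0(\mathbf E,\mathbf V)=Q(\tilde{\mathbf E},\mathbf U)$, where $\mathbf U=\mathbf V_0+\rho M\mathbf V_0$ for $\rho<1$ and $\mathbf U=\mathbf V_e/2$ for $\rho=1$. In both cases $\hat{\mathbf U}=\delta\,\hat\chi(\mathbf k_\parallel)\hat{\mathbf g}(\kappa)$, where $\hat{\mathbf g}$ is smooth and square integrable, and $\hat{\mathbf g}(0)=0$.

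Let $\Omega_R$ be the region $k_\parallel\le R$, $1/R\le|\kappa|\le R$. Then

$$
\lim_{R\to\infty}\ \limsup_{\delta\to0}\ \delta^{-2}\int_{\mathbf k\notin\Omega_R}|\hat{\mathbf U}|^2\operatorname{tr}\hat\sigma_1\,d^3k=0 .\tag{22}
$$

Inside the cone of Eq. (13), this follows from the convergence of $\int|\hat\chi|^2|\hat{\mathbf g}|^2d^2k_\parallel d\kappa/|\kappa|$. Outside the cone, $|\hat{\mathbf U}|\lesssim\delta^2k(1+k)^{-4}$, and the averaged form of Eq. (13) bounds the integral by $O(\delta^4)$. By the Cauchy inequality, the exterior of $\Omega_R$ can be neglected in $\delta^{-2}Q(\tilde{\mathbf E},\mathbf U)$.

In $\Omega_R$ the asymptotic formulae (12) hold uniformly. By Eqs. (10) and (12), the longitudinal part of $\tilde{\mathbf E}$ contributes at most a constant times

$$
\delta^{-2}\,\|\mathbf E\|\left(\int_{\Omega_R}\frac{|\hat{\mathbf U}|^2}{k^2l}d^3k\right)^{1/2}=O\!\left(\sqrt{\delta/l}\right).
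$$

In the transverse part, $\hat\sigma=(\delta/|\kappa|)(\hat S+o(1))$, and $\hat{\boldsymbol\alpha}_\delta$ converges weakly. Letting $\delta\to0$ and then $R\to\infty$, we obtain

$$
\delta^{-2}\sigma^0(\mathbf E,\mathbf V)\to\Lambda_\rho(\boldsymbol\alpha_\chi,\hat S\mathbf f),\qquad\boldsymbol\alpha_\chi=\int\chi\,\boldsymbol\alpha\,d^2x .\tag{23}
$$

The same estimates apply to $\tilde{\mathbf V}$. They give $\|\mathbf V\|\lesssim\delta$ and, for a closed set of states $N$,

$$
\limsup\,\delta^{-2}Q_N[\tilde{\mathbf V}]\lesssim\text{the length of the part of the belt lying in }N.\tag{24}
$$

### C. The contribution of the scattered electrons

We now show that the sum in Eq. (16) is $o(\delta^2)$. Its $m$th term is $\lesssim\vartheta^m\delta^2$, so it suffices to consider a fixed $m$. Only finitely many grains are then involved.

Choose $\epsilon$ and the set $\Sigma$ according to (C). Let $N$ be a neighborhood of $\Sigma$ such that $N^s$ satisfies Eq. (11). The set of allowed transitions is closed. Hence the retained part of the belt has a neighborhood $N_0$, with $\mu(N_0)<\epsilon$, whose images after $1,\dots,m$ coherent transitions lie in $N$.

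By Eqs. (15) and (24), replacing $b_V$ by $b_V1_{N_0}$ introduces an error $O(\sqrt\epsilon\,\delta)$ in the norm. Next, $K'=K_c+(K_d-P)$, and the second term has a bounded kernel. On distributions supported in a set of states of measure $O(\epsilon)$, its norm is $O(\sqrt\epsilon)$. Applying this at each of the $m$ steps, we find

$$
K'(TK')^{m-1}b_V=K_c(TK_c)^{m-1}(b_V1_{N_0})+O(\sqrt\epsilon\,\delta).
$$

The first term on the right has norm $O(\delta)$ and is supported in $N$. On this set, Eqs. (11) and (15) give $\|b_E^\dagger1_N\|\lesssim\sqrt\epsilon\,\delta$. Thus the $m$th term of Eq. (16) is $O(\sqrt\epsilon\,\delta^2)$, with a constant independent of $\epsilon$. Since $\epsilon$ is arbitrary, this proves the assertion.

If $l\to0$, there is a shorter argument. The support of $\mathbf V$ stays at a fixed distance from the grain boundaries. So $\|b_V\|\lesssim\delta\exp(-\mathrm{const}/l)$, and (C) is not needed.

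### D. The effective impedance

The limit of Eq. (5) is

$$
\int_0^\infty\boldsymbol\alpha_\chi'\cdot\mathbf f'\,dZ-i\Lambda_\rho(\boldsymbol\alpha_\chi,\hat S\mathbf f)=\mathbf e\cdot\mathbf f(0)\int\chi\,d^2x .\tag{25}
$$

The functions of bounded support are dense in $\mathcal H$ (Appendix 2), so Eq. (25) has a unique solution. Since $\chi$ is arbitrary, $\boldsymbol\alpha$ does not depend on $\mathbf x\in G_0$. Nor does it depend on the subsequence.

In the principal axes of $\hat S$, Eq. (25) splits into two scalar equations. The substitution $Z\to S_{1,2}^{1/3}Z$ reduces them to the case $\hat S=1$. Therefore

$$
\boldsymbol\alpha(0)=\xi_\rho\,\hat S^{-1/3}\mathbf e ,
$$

where $\xi_\rho$ is the value for an isotropic metal, and $\zeta_a^{(\rho)}=-i(\omega\delta/c)\xi_\rho$. For $\rho=1$ the Fourier transformation gives

$$
\xi_1=\frac2\pi\int_0^\infty\frac{\kappa\,d\kappa}{\kappa^3-i}=\frac4{3\sqrt3}e^{i\pi/6},
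$$

which is the value used in ref. [4]. It is known that $\xi_0=9\xi_1/8$ [2], and intermediate $\rho$ were treated in ref. [10].

Finally, by Eq. (20) the expression (19) tends to

$$
\sum_G\int_{G_0}d^2x\int_0^\infty\left[h\boldsymbol\alpha-(1-h_1)\partial_Z\boldsymbol\alpha\right]dZ=\sum_G|G_0|\,\boldsymbol\alpha_G(0).
$$

With Eq. (6), this proves Eq. (7).

Now let the orientation of each grain be uniformly distributed. Suppose that the bounds on $K_d$ are uniform and that (C) holds almost surely. The left-hand side of Eq. (7) is bounded uniformly in the orientations (Subsection A), so the limit may be averaged. The average over rotations about the $z$ axis replaces $\hat S^{-1/3}$ by half its trace. We obtain Eq. (2), with $\zeta_a=\zeta_a^{(\rho)}$, for arbitrary $l/a$.

### E. Boundaries that reverse the velocity

Let a boundary send an electron back along its own path with probability $r<1$, and otherwise scatter it isotropically. Then $K=r\Theta+(1-r)P$, where $\Theta$ reverses the momentum. The belt is mapped onto itself, so (C) fails, while our other assumptions on $K$ hold. We take $l=\infty$ and $\rho=1$. The arriving flux vanishes, as in Section II, so $r\Theta$ may be used in place of $K'$.

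Let $u_E$ be the line integral of $\mathbf E$ along a flight. The values arriving at the ends of this flight and of the reversed one satisfy $\psi_\pm=\pm u_E+r\psi_\mp$. Hence $\psi_\pm=\pm u_E/(1+r)$. The contribution of the flight to $\sigma(\mathbf E,\mathbf V)$ changes from $\frac12u_Eu_V$ to $[\frac12-r/(1+r)]u_Eu_V$. Thus $\sigma=\sigma^0(1-r)/(1+r)$ exactly.

This is the problem with $K=P$ and with $\delta^3$ multiplied by $(1+r)/(1-r)$. Applying Eq. (7) to that problem, we find

$$
\frac{\hat\zeta_{ef}}{\zeta_a^{(1)}}\longrightarrow\left(\frac{1+r}{1-r}\right)^{1/3}\sum_Gf_G\,\hat S_G^{-1/3}.\tag{26}
$$

For $l\ll a$ the same boundaries give Eq. (7). So the impedance of ballistic grains can depend on the boundaries in the leading order, however small $\delta/a$ may be.

## V. EFFECTIVE IMPEDANCE NEAR THE DISRUPTION OF A NECK

Consider the goffered cylinder of ref. [4],

$$
\varepsilon_F=\frac{p_\perp^2}{2m_\perp}+\varepsilon_c\cos\frac{\pi p_z}{p_m},\qquad
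\gamma=\frac{\pi^2m_\perp\varepsilon_c}{p_m^2},\qquad
\eta=\frac{\delta\varepsilon}2=\frac{\varepsilon_F-\varepsilon_c}{2\varepsilon_c}.\tag{27}
$$

In this Section $p_z$ is measured along the axis of the cylinder. For small $\eta\ne0$ condition (A) holds. We first take the limit (2) and then let $\eta\to0$.

Let $\theta$ be the angle between the axis and the normal to the sample, and let $t=dp_\perp/dp_z$. Integration over the azimuth in Eq. (1) gives, in agreement with ref. [4],

$$
S_FS_1=\frac8{\sin\theta\tan\theta}\int p_\perp\sqrt{\tan^2\theta-t^2}\,dp_z,\qquad
S_FS_2=\frac{8\tan\theta}{\sin^3\theta}\int\frac{p_\perp t^2\,dp_z}{\sqrt{\tan^2\theta-t^2}} .
$$

The integrals extend over the part of the cell where the radicand is positive.

We put $w=\tan^2\theta/\gamma$, $s=t^2/\gamma$ and $X=p_\perp^2/4m_\perp\varepsilon_c$. On the surface (27),

$$
s=1+2\eta-X-\frac{\eta(1+\eta)}X,\qquad\max(\eta,0)<X<1+\eta .
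$$

Let $m(s)\,ds$ be the measure $dX$ expressed through $s>0$. With $A=1+2\eta-s$ and $\beta=\eta(1+\eta)$, solving the quadratic equation for $X$ gives

$$
m=\frac12\left(1+\frac A{\sqrt{A^2-4\beta}}\right)\quad(\eta<0),\qquad
m=\frac{A\,1_{A>2\sqrt\beta}}{\sqrt{A^2-4\beta}}\quad(\eta>0).\tag{28}
$$

At $\eta=0$ we have $m=1_{s<1}$. Equation (2) takes the form

$$
\zeta_{ef}=\zeta_*\frac{\gamma^{4/3}}4\sum_{j=1}^2\int_0^\infty g_j\,I_j^{-1/3}\,dw,\qquad
I_1=\int_0^w\sqrt{\frac{w-s}s}\,m\,ds,\quad I_2=\int_0^w\sqrt{\frac s{w-s}}\,m\,ds .\tag{29}
$$

Here $g_1=w^{1/3}(1+\gamma w)^{-5/3}$ and $g_2=w^{1/3}(1+\gamma w)^{-2}$. The constant $\zeta_*$ is $\zeta_a^{(\rho)}$ evaluated for the fixed area $32m_\perp\varepsilon_c$.

The superscript $c$ will mark values at $\eta=0$, and $\Delta$ will mark deviations from them. We have

$$
I_{1,2}^c=\frac{\pi w}2\quad(w\le1),\qquad I^c_{1,2}=w\arcsin\frac1{\sqrt w}\pm\sqrt{w-1}\quad(w>1).\tag{30}
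$$

Put $x=1-s$ and $d=|\eta|^{1/2}$. Equation (28) gives

$$
\int\Delta m\,ds=\min(\eta,0),\qquad\int\left(|\Delta m|+|\Delta m|^{3/2}\right)ds\lesssim d .\tag{31}
$$

For $|x|\ge4d$ it gives $|\Delta m|\lesssim|\eta|/x^2$. For $4d\le|x|\le1/2$, more precisely,

$$
\Delta m=\frac\eta{x^2}\times\begin{cases}1+\operatorname{sgn}x,&\eta>0\\ \operatorname{sgn}x,&\eta<0\end{cases}\;+\;O\!\left(\frac{\eta^2}{x^4}\right).\tag{32}
$$

In Appendix 3 we show that Eq. (29) may be linearized in $\Delta I_j$ with an error $O(\eta\ln|\eta|)$. After a change in the order of integration, the linear terms are $-\frac13\int\Psi_j\,\Delta m\,ds$, where

$$
\Psi_1=\frac1{\sqrt s}\int_s^\infty\phi_1\sqrt{w-s}\,dw,\qquad
\Psi_2=\sqrt s\int_s^\infty\frac{\phi_2\,dw}{\sqrt{w-s}},\qquad
\phi_j=g_j(I_j^c)^{-4/3}.
$$

By Eq. (30), $\phi_1\lesssim1/[w(1+w)]$ and $\phi_2\lesssim1/w$. Hence $\Psi_1\lesssim s^{-1/2}$ and $\Psi_2\lesssim1$, and the region $|x|>1/2$ contributes $O(\eta)$. For $|x|\le1/2$ the function $\Psi_1$ has a bounded derivative.

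The function $\phi_2$ has a square-root singularity at $w=1$. It is the sum of a locally Lipschitz function and $\phi_*\sqrt{(w-1)_+}$, with

$$
\phi_*=\frac83\left(\frac2\pi\right)^{7/3}\frac1{(1+\gamma)^2}.
$$

The Lipschitz part gives a Lipschitz contribution to $\Psi_2$. For the other part we use

$$
\int_{\max(0,-x)}^1\sqrt{\frac y{y+x}}\,dy=\sqrt{1+x}-x\ln\left(1+\sqrt{1+x}\right)+\frac x2\ln|x| .
$$

It follows that $\Psi_2(s)=\Psi_2(1)+\frac12\phi_*x\ln|x|+O(|x|)$.

By Eq. (31), the constant terms $\Psi_j(1)$ contribute $O(\eta)$. By Eqs. (31) and (32), the terms $O(|x|)$ contribute $O(\eta\ln|\eta|)$. For either sign of $\eta$, the remaining integral is

$$
\int_{|x|<1/2}x\ln|x|\,\Delta m\,dx=2\eta\int_{4d}^{1/2}\frac{\ln x}x\,dx+O(\eta\ln|\eta|)=-\frac\eta4\ln^2|\eta|+O(\eta\ln|\eta|).
$$

Collecting the factors, we obtain on both sides of the transition

$$
\frac{\zeta_{ef}-\zeta_{ef}^c}{\zeta_*}=\frac1{72}\left(\frac2\pi\right)^{7/3}\frac{\gamma^{4/3}}{(1+\gamma)^2}\;\delta\varepsilon\,\ln^2|\delta\varepsilon|+O(\delta\varepsilon\ln|\delta\varepsilon|).\tag{33}
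$$

Equations (53) and (54) of ref. [4] give a term $|\delta\varepsilon|^{3/4}\ln|\delta\varepsilon|$ for the same model. Equation (33) excludes such a term. Separate orientations with $|w-1|\sim d$ do give contributions of the order of $|\eta|^{3/4}$. These cancel in the average, because $\int\Delta m\,ds$ is of the order of $\eta$ rather than $d$. The qualitative conclusion of ref. [4], that the slope of $\zeta_{ef}$ is infinite at the transition, remains true.

## VI. CONCLUSIONS

The condition $l\ll a$ is not necessary for Eq. (2). It is enough that the penetration depth be small compared with each of these lengths, and that the boundaries scatter partly diffusely and create no secondary belts. The locality of the impedance then follows from the kinetic equation. In the leading order, the impedance depends neither on the shapes of the grains nor on the transparency of their boundaries. Measurements on pure samples with $l\gg a$ therefore determine the same functional of the Fermi surface as measurements with $l\ll a$.

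Coherent boundaries that preserve a belt may change the answer, as Eq. (26) shows. Their effect is akin to the transport of the skin current along trajectories, known for metals in a magnetic field [11]. We have not classified such boundaries. In particular, transmission without deflection violates (C) and is covered only for $l\ll a$. We also give no estimate of the rate of convergence in Eq. (7).

Near the disruption of the neck of a goffered cylinder, the singularity of the impedance survives the averaging over orientations. It is given by Eq. (33) and is weaker than was previously found.

## APPENDIX 1

Let $u=\boldsymbol\nu\cdot\mathbf k/k$, and let $\varphi$ be the azimuth about $\mathbf k$, so that $d\Omega=du\,d\varphi$. We have $W_1\asymp l/(1+k^2l^2u^2)$.

*Equation (10).* By (A) and compactness, every great circle passes through the center of a cap of fixed radius consisting of normals. The Gaussian curvature is bounded, so the image of $d\mu$ on this cap is $\gtrsim d\Omega$. We retain only a rectangle $|u|<u_0$, $|\varphi-\varphi_0|<u_0$ inside the cap.

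The cross term in $|\boldsymbol\nu\cdot\hat{\mathbf U}|^2$ is odd in $u$ and drops out. The integral of the transverse term over $\varphi$ is $\gtrsim|\hat{\mathbf U}_T|^2$. The integrals of $W_1$ and $u^2W_1$ over $u$ are $\gtrsim l/(1+kl)$ and $\gtrsim l/(1+k^2l^2)$ respectively. This gives Eq. (10).

*Equation (11).* Near $\Sigma$ the curvature is nonzero, so the image of $d\mu$ is $\lesssim d\Omega$. Let $Y_y$ be the closed $y$-neighborhood of $\boldsymbol\nu(\Sigma)$. The length of a great circle within $Y_y$ is upper semicontinuous in the circle, and it decreases to zero with $y$. By Dini's theorem its supremum $L(y)$ tends to zero. The area $|Y_y|$ tends to zero as well.

Take $N$ with $\boldsymbol\nu(N)\subset Y_y$. Treating $|u|<u_1$ and $|u|>u_1$ separately, we find

$$
\left(k+\frac1l\right)\int_NW_1\,d\mu\lesssim L(y+2u_1)+\frac{|Y_y|}{u_1^2},\qquad
\int_Nu^2W_1\,d\mu\lesssim\frac{l\,|Y_y|}{1+k^2l^2}.
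$$

We choose first $u_1$ and then $y$ small. Equation (11) now follows from Eq. (10) and $|\boldsymbol\nu\cdot\hat{\mathbf U}|^2\le2|\hat{\mathbf U}_T|^2+2u^2|\hat U_L|^2$.

*Equations (12) and (13).* By (B), for $\mathbf k$ in a small cone about the $z$ axis, $u$ is a smooth coordinate across the belt. Away from the belt, $|W|\lesssim l/(1+k^2l^2)$. Near it we use $\int_{-\infty}^\infty W\,du=\pi/k$, valid for constant $l(\mathbf p)$ and $\operatorname{Re}q>0$. Rescaling $u$ by $kl$ gives the first two relations (12) and the bound (13) in the cone. The same integral gives the averaged bound.

In $\hat\sigma\mathbf k/k=\int\boldsymbol\nu\,uW\,d\mu$, we replace $\boldsymbol\nu$, $l(\mathbf p)$ and the Jacobian near the belt by their values at $u=0$. The resulting integrand is odd in $u$. The error is $\lesssim u^2W_1\lesssim1/k^2l$, which gives the last relation (12).

## APPENDIX 2

Let $\tilde f$ be the continuation of $f\in\mathcal H$, by zero for $\rho<1$ and even for $\rho=1$. Take a smooth function $\phi$ of compact support and unit integral. It is supported in $Z>0$ in the first case and is even in the second. Put $\phi_R(Z)=\phi(Z/R)/R$.

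By dominated convergence in the Fourier representation, $\tilde f-\phi_R*\tilde f$ tends to $\tilde f$ in the norm of $\mathcal H$ as $R\to\infty$. This difference is the derivative of

$$
F=\left(1_{Z>0}-\int_{-\infty}^Z\phi_R\right)*\tilde f .
$$

The kernel is bounded and has compact support. Hence $F$ belongs to $H^1(\mathbb R)$ and to $H^2(0,\infty)$. It vanishes for $Z<0$ in the first case and is odd in the second.

Multiplication by an expanding even cutoff approximates $F$ in both of these spaces. The derivatives of the cut-off functions have bounded support and converge to $F'$ in $\mathcal H$. This proves the density used in Section IV.D.

## APPENDIX 3

We estimate the error of the linearization of Eq. (29).

For $w\le1/2$, the bound $|\Delta m|\lesssim|\eta|$ gives $|\Delta I_j|\lesssim|\eta|I_j^c$. For $w\ge2$, Eq. (31) and the bound $|\Delta m|\lesssim|\eta|/x^2$ give $|\Delta I_1|\lesssim d\sqrt w$ and $|\Delta I_2|\lesssim d/\sqrt w$. By Eq. (30), both relative changes are $O(d)$. The integrals (29) converge at $\eta=0$, so these two regions give an error $O(d^2)$.

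For $1/2\le w\le2$, the functions $I_j$ are bounded below, since $m\ge1/2$ for $s<1/4$. The error is therefore $\lesssim\int_{1/2}^2(\Delta I_j)^2dw$. Here $|\Delta I_1|\lesssim d$.

The function $\Delta I_2$ is the convolution of $\sqrt s\,\Delta m$ with the kernel $y^{-1/2}$, where $0<y<2$. We split the kernel at $y=d$. The inner part has $L^{6/5}$ norm $O(d^{1/3})$, and the outer part has $L^2$ norm $O(|\ln d|^{1/2})$. Young's inequality and Eq. (31) give

$$
\|\Delta I_2\|_{L^2(1/2,2)}\lesssim d^{1/3}\|\Delta m\|_{3/2}+|\ln d|^{1/2}\|\Delta m\|_1\lesssim d\,|\ln d|^{1/2}.
$$

The total error is $O(\eta\ln|\eta|)$, as stated in Section V.
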